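\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\renewcommand{\H}{{\scriptscriptstyle\mathsf{H}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cond}{\,\vert\,}
\newcommand{\defeq}{\triangleq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\avg}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\cv}{\bm{c}}
\newcommand{\gv}{\bm{g}}
\newcommand{\hv}{\bm{h}}
\newcommand{\uv}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\xv}{\bm{x}}
\newcommand{\etav}{\bm{\eta}}
\newcommand{\Am}{\bm{A}}
\newcommand{\Bm}{\bm{B}}
\newcommand{\Mm}{\bm{M}}
\newcommand{\Sm}{\bm{S}}
\newcommand{\Vm}{\bm{V}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Psim}{\bm{\Psi}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Qc}{\mathcal{Q}}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
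\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Degrees of Freedom of the MISO Broadcast Channel with Delayed and
Imperfect Current CSIT:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Kobayashi, Gesbert, and Yi determined the degrees of freedom region
of the two-user time correlated multiple-input single-output~(MISO)
broadcast channel whose transmitter knows the past channel states exactly
and the current state up to an error of power $P^{-\alpha}$. We give a
short, self-contained proof of their theorem for any number of antennas
and any isotropic estimation errors. The converse compares both output
entropies with a single potential of the input distribution, so that
Jensen's inequality replaces the extremal inequality and the optimization
over covariance matrices. Achievability follows from a known block-Markov
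scheme, whose analysis we reduce to the volume of a Euclidean ball.
\end{abstract}

\section{Introduction}

A transmitter in a mobile network learns the channel late. Feedback may
describe the past states accurately, while the present state can only be
predicted. The basic model for this situation is the two-user
multiple-input single-output~(MISO) broadcast channel with $m\ge2$
transmit antennas, in which the receivers observe
\begin{subequations}\label{eq:model}
\begin{align}
  y_t &= \hv_t^\H \xv_t + \varepsilon_t, \\
  z_t &= \gv_t^\H \xv_t + \omega_t.
\end{align}
\end{subequations}
Here $\hv_t,\gv_t\in\CC^m$ are the fading vectors, the noise samples
$\varepsilon_t,\omega_t$ are independent $\mathcal{N}_{\CC}(0,1)$
variables, and the input satisfies $\E\norm{\xv_t}^2\le P$ for every $t$.

If the current channel state information at the transmitter~(CSIT) has
error power $P^{-\alpha}$, with $\alpha\in[0,1]$, zero-forcing gives each
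user $\alpha$ degrees of freedom~(DoF)~\cite{Caire}. With delayed CSIT
alone, the scheme of Maddah-Ali and Tse gives $\frac23$~\cite{MAT}. The
two kinds of CSIT were combined in~\cite{Kobayashi} by quantizing and
multicasting the overheard interference. Yang, Kobayashi, Gesbert, and
Yi~\cite{YKGY} then found the optimal region, whose symmetric point is
$\frac{2+\alpha}{3}$. Their converse reduces to Gaussian inputs through
the extremal inequality~\cite{LiuViswanath,Weingarten}, and then bounds
the resulting expectation uniformly over input covariance matrices. Their
achievability proof uses two schemes, the rate-distortion theorem, and
time sharing. The extensions in~\cite{Yi,ChenElia}, which assume Gaussian
errors, build on the same converse and use block-Markov schemes.

This paper gives an elementary proof of the theorem of~\cite{YKGY} in its
full generality. There is one lemma for each direction.
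\begin{itemize}
  \item For the converse, we attach to the input distribution a number
    $\Phi$ that does not involve the channel. To first order, every
    scalar output has entropy at most $\Phi$, and an output whose channel
    contains an isotropic error has entropy at least $\Phi-\alpha\log P$.
    Each bound takes a few lines, and no optimal input has to be
    identified.
  \item For achievability, we use bounded codewords, round the
    interference to integers, and decode by minimum distance. One volume
    bound then does the work of both the source coding theorem and the
    channel coding theorem.
\end{itemize}
Beyond linear algebra and the basic properties of entropy~\cite{Cover},
the only tool is the ergodic theorem.

Two earlier converses are close to ours. Gou and Jafar~\cite{GouJafar}
obtained the same outer bound, independently of~\cite{YKGY}, by a short
compound channel argument. It recovers the input from two outputs and
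removes feedback from a memoryless degraded channel, and it is given for
$m=2$ and fading that is independent over time. Davoodi and
Jafar~\cite{DavoodiJafar} bounded a difference of output entropies, as we
do, through the probability that two inputs collide at one receiver.
Their aligned image sets argument assumes bounded channel coefficients
with bounded densities. It passes to a canonical form and then to a
discrete deterministic model, where it counts aligned codewords. Our
lemma uses the same collision idea without these reductions or
assumptions. Its form comes from the potential-theoretic proofs of
projection theorems in fractal geometry~\cite{Kaufman,HuntKaloshin}. In
particular, Falconer~\cite{Falconer} uses an equivalent kernel to bound
the box dimension of every projection from above and of almost every
projection from below. The transmission scheme is that of Yi \emph{et
al.}~\cite[Sec.~IV-B]{Yi} (see also~\cite{ChenElia}), with scalar
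quantization as in~\cite{Kobayashi,GouJafar}. On that side we contribute
only the shorter analysis, which is a classical sphere-packing argument.

Section~\ref{sec:model} states the model and the theorem.
Sections~\ref{sec:converse} and~\ref{sec:ach} prove the two directions,
and Section~\ref{sec:disc} discusses an extension and the size of the
remainder. The two lemmas are proved in the appendix.

Logarithms are binary, $h(\cdot)$ is differential entropy, and
$\norm{\cdot}$ is the Euclidean norm of a vector or the Frobenius norm of
a matrix. We write $\Psim_{\xv}$ for the orthogonal projection onto the
span of $\xv$, with $\Psim_{\bm0}=\bm0$. A random vector is
\emph{isotropic} if its law is unitarily invariant. The terms $o(1)$ and
$o(\log P)$ refer to $P\to\infty$ and do not depend on the block length
$n$, whereas $o(n)$ refers to $n\to\infty$ with $P$ fixed.

\section{System Model and Main Results}
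\label{sec:model}

The \emph{state} $\Sm_t$ of the channel~\eqref{eq:model} is the
$2\times m$ matrix with rows $\hv_t^\H$ and $\gv_t^\H$. It is the sum of
an estimate $\hat\Sm_t$ and an error $\tilde\Sm_t$, so that
$\hv_t=\hat\hv_t+\tilde\hv_t$ and $\gv_t=\hat\gv_t+\tilde\gv_t$. The two
messages, the noises, and the process $\{(\Sm_t,\hat\Sm_t)\}$ are
mutually independent.

\begin{assumption}[channel knowledge]\label{ass:csi}
At time $t$ the transmitter knows $\Sm^{t-1}$ and $\hat\Sm^{t}$. The
receivers know all states and estimates. For each user, the estimate and
the error are uncorrelated and have zero mean. Their covariances are
$(1-\sigma^2)\Id$ and $\sigma^2\Id$, where $0<\sigma^2\le1$. The
following limit exists and defines the quality of the current CSIT:
\begin{equation}
  \alpha\defeq\min\Bigl\{1,\ \lim_{P\to\infty}
  \frac{-\log\sigma^2}{\log P}\Bigr\}.
\end{equation}
\end{assumption}

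\begin{assumption}[fading process]\label{ass:fading}
Each of $\{\Sm_t\}$, $\{\hat\Sm_t\}$, and $\{\tilde\Sm_t\}$ is stationary
and ergodic, and the following hold for every $t$.
\begin{enumerate}
  \item $\Sm_t$ has rank two almost surely, and
    \begin{equation}
      \E\log\det(\Sm_t\Sm_t^\H)\ge-o(\log P).\label{eq:logdet}
    \end{equation}
  \item $(\hat\Sm^{t-1},\Sm^{t-1})\leftrightarrow\hat\Sm_t
    \leftrightarrow\Sm_t$ is a Markov chain.
  \item Given $\hat\Sm_t$, each of $\tilde\hv_t$ and $\tilde\gv_t$ is
    isotropic. Moreover,
    \begin{equation}
      \E\log\frac{\norm{\tilde\hv_t}^2}{\sigma^2}\ge-o(\log P),\qquad
      \E\log\frac{\norm{\tilde\gv_t}^2}{\sigma^2}\ge-o(\log P).
      \label{eq:logerr}
    \end{equation}
\end{enumerate}
\end{assumption}

The two errors may depend on each other and need not have densities.
In~\cite{YKGY}, the expectation in~\eqref{eq:logdet} and the
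coordinatewise versions of those in~\eqref{eq:logerr} are assumed finite
and are treated as constants as $P$ grows. This implies our
conditions.\footnote{Some control in $P$ is necessary, because the fading
law varies with $P$. Take Rayleigh estimates, and errors that have power
$P^{-1}$ outside an event of probability $P^{-1}$. The rare event can
make $\sigma^2=\frac12$, hence $\alpha=0$, although zero-forcing achieves
the DoF pair $(1,1)$.}

\begin{definition}[achievable degrees of freedom]
A code of length $n$ has uniform messages $W_k\in\mathcal W_k$, $k=1,2$,
and inputs $\xv_t$ that are functions of
$(W_1,W_2,\Sm^{t-1},\hat\Sm^t)$. Receiver~$k$ estimates $W_k$ from its
outputs and $(\Sm^n,\hat\Sm^n)$. A rate pair $(R_1,R_2)$ is achievable if
some sequence of codes has vanishing error probability and
$\liminf_n\frac1n\log\abs{\mathcal W_k}\ge R_k$. A nonnegative pair
$(d_1,d_2)$ is achievable if there are achievable rate pairs with
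$\lim_{P\to\infty}R_k(P)/\log P\ge d_k$.
\end{definition}

\begin{theorem}[Yang, Kobayashi, Gesbert, and Yi~\cite{YKGY}]
\label{thm:main}
Let $m\ge2$. Under Assumptions~\ref{ass:csi} and~\ref{ass:fading}, a
nonnegative pair $(d_1,d_2)$ is achievable if and only if
\begin{subequations}\label{eq:region}
\begin{align}
  d_1&\le1,\\
  d_2&\le1,\label{eq:single}\\
  d_1+2d_2&\le2+\alpha,\label{eq:weighted}\\
  2d_1+d_2&\le2+\alpha.
\end{align}
\end{subequations}
\end{theorem}

\section{Converse}
\label{sec:converse}

By symmetry, it suffices to prove~\eqref{eq:single}
and~\eqref{eq:weighted}. The proof has two steps.
\begin{itemize}
  \item The usual genie~\cite{MAT,YKGY} reduces the problem to the
    difference of two output entropies in one channel use.
  \item Both entropies are compared with the potential of the input.
\end{itemize}

Let $(R_1,R_2)$ be achievable, and put
$T_t\defeq(W_2,y^{t-1},z^{t-1},\Sm^{t-1},\hat\Sm^t)$. The Gaussian bound
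on entropy, the inequality $1+uv\le(1+u)(1+v)$ for $u,v\ge0$, and
Jensen's inequality give
\begin{equation}
  h(z_t\cond\Sm_t)
  \le\E\log\Bigl(\pi e\bigl(1+\norm{\gv_t}^2\,
  \E(\norm{\xv_t}^2\cond\Sm_t)\bigr)\Bigr)
  \le\log\bigl(\pi e(1+m)(1+P)\bigr)\defeq L.
  \label{eq:L}
\end{equation}
Give $(W_2,z^n)$ to receiver~1. By Fano's inequality and the chain rule,
\begin{align}
  nR_1-o(n)&\le I(W_1;y^n,z^n\cond W_2,\Sm^n,\hat\Sm^n)\nonumber\\
  &\le\sum_{t=1}^n\bigl(h(y_t\cond T_t,\Sm_t)+h(z_t\cond T_t,\Sm_t)\bigr),
  \label{eq:R1}\\
  nR_2-o(n)&\le h(z^n\cond\Sm^n,\hat\Sm^n)
  -h(z^n\cond W_2,\Sm^n,\hat\Sm^n)\nonumber\\
  &\le nL-\sum_{t=1}^n h(z_t\cond T_t,\Sm_t).\label{eq:R2}
\end{align}
In~\eqref{eq:R1} we dropped the entropy of the noise, which is positive,
and removed some conditioning. In~\eqref{eq:R2} we added $y^{t-1}$ to the
conditioning of the subtracted terms. We then removed the future states
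and estimates, which are independent of $(W_2,y^{t-1},z^t)$ given
$(\Sm^t,\hat\Sm^t)$.

Since $h(z_t\cond T_t,\Sm_t)\ge h(\omega_t)>0$, \eqref{eq:R2} gives
$R_2\le L$, which proves~\eqref{eq:single}. For $\alpha=1$ the two
single-user bounds imply~\eqref{eq:weighted}, so let $\alpha<1$. Adding
twice~\eqref{eq:R2} to~\eqref{eq:R1}, we get
\begin{equation}
  n(R_1+2R_2)\le2nL+\sum_{t=1}^n
  \bigl(h(y_t\cond T_t,\Sm_t)-h(z_t\cond T_t,\Sm_t)\bigr)+o(n).
  \label{eq:sum}
\end{equation}

To bound the summand, let $\xv$ be a random vector in $\CC^m$ and let
$\xv'$ be an independent copy. Define the \emph{potential} of $\xv$ and
its logarithmic average by
\begin{equation}
  U(\vv)\defeq\E\,\frac{1}{1+\norm{\vv-\xv'}^2},\qquad
  \Phi\defeq-\E\log U(\xv).
\end{equation}
By Jensen's inequality, $0\le\Phi\le\log(1+\E\norm{\xv-\xv'}^2)$.

\begin{lemma}[output entropies and the potential]\label{lem:potential}
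Let $y=\hv^\H\xv+\varepsilon$ and $z=\gv^\H\xv+\omega$. Suppose that
$\xv$, the state $\Sm$, and the $\mathcal N_{\CC}(0,1)$ noises are
independent, with finite second moments. Suppose also that
$\gv=\hat\gv+\tilde\gv$, where $\hat\gv$ is deterministic and $\tilde\gv$
is isotropic and almost surely nonzero. Then, for every $\delta>0$,
\begin{align}
  h(y\cond\Sm)&\le(1+\delta)\Bigl(\Phi+\E\log\bigl(2+\norm{\hv}^2\bigr)
  \Bigr)+\log\frac{\pi}{\delta},\label{eq:upper}\\
  h(z\cond\Sm)&\ge\Phi-\E\log\Bigl(1+\frac{m}{\norm{\tilde\gv}^2}\Bigr).
  \label{eq:lower}
\end{align}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:potential}.
\end{IEEEproof}

The pair $(\xv_t,T_t)$ is a function of the messages, the past noises,
and $(\Sm^{t-1},\hat\Sm^t)$. The Markov assumption therefore shows that,
given $T_t$, the input $\xv_t$, the state $\Sm_t$, and the current noises
are independent, and that $\Sm_t$ has its conditional law given
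$\hat\Sm_t$. So Lemma~\ref{lem:potential} applies for almost every value
of $T_t$. Eliminating $\Phi$ and averaging over $T_t$, we obtain
\begin{equation}
  h(y_t\cond T_t,\Sm_t)\le(1+\delta)\bigl(h(z_t\cond T_t,\Sm_t)
  +\gamma\bigr)+\log\frac\pi\delta,\label{eq:compare}
\end{equation}
where, by Jensen's inequality and~\eqref{eq:logerr},
\begin{align*}
  \gamma&\defeq\E\log\bigl(2+\norm{\hv_t}^2\bigr)
  +\E\log\bigl(m+\norm{\tilde\gv_t}^2\bigr)-\E\log\norm{\tilde\gv_t}^2\\
  &\le\log(2+m)+\log(2m)-\log\sigma^2+o(\log P)
  =\alpha\log P+o(\log P).
\end{align*}
Insert~\eqref{eq:compare} into~\eqref{eq:sum}, use
$h(z_t\cond T_t,\Sm_t)\le L$, and let $n\to\infty$:
\begin{equation}
  R_1+2R_2\le(2+\delta)L+(1+\delta)\gamma+\log\frac\pi\delta.
  \label{eq:finite}
\end{equation}
Dividing by $\log P$ and letting $P\to\infty$ gives
$d_1+2d_2\le2+\delta+(1+\delta)\alpha$. Since $\delta>0$ is arbitrary,
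\eqref{eq:weighted} follows.

\begin{remark}
After~\eqref{eq:R1}, the two outputs never appear in the same entropy.
They are linked only through $\Phi$. This is why neither the number of
antennas nor the dependence between the two errors needs separate
treatment.
\end{remark}

\section{Achievability}
\label{sec:ach}

The code may depend on $P$, so a diagonal argument shows that the set of
achievable DoF pairs is closed. By symmetry, it suffices to treat a pair
with $d_1\ge d_2>0$ that satisfies~\eqref{eq:region} strictly. Put
$a\defeq\min\{\alpha,d_2\}$ and $b\defeq(d_2-a)/2$. Then
\begin{equation}
  0\le a\le\alpha,\qquad b\ge0,\qquad a+2b=d_2,\qquad d_1+b<1.
  \label{eq:ab}
\end{equation}
The last inequality reads $d_1<1$ if $d_2\le\alpha$, and
$2d_1+d_2<2+\alpha$ otherwise.

\subsection{A packing lemma}

Let $\Bc$ be the ball of radius $\frac13$ about the origin of $\CC^m$. A
\emph{random codebook} consists of words of length $n$ whose symbols are
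all independent and uniform on $\Bc$. For a ball of squared radius $nD$
in $\CC^{kn}$, we will use the bound
\begin{equation}
  \text{volume}=\frac{(\pi nD)^{kn}}{(kn)!}\le(\pi eD)^{kn}.
  \label{eq:volume}
\end{equation}

\begin{lemma}[minimum distance decoding]\label{lem:packing}
Let $k\in\{1,2\}$ and $G,D>0$. Fix matrices
$\Mm_1,\dots,\Mm_n\in\CC^{k\times m}$ with
$\prod_t\det(\Mm_t\Mm_t^\H)\ge G^n$, and call $(\Mm_t\uv_t)_{t=1}^n$ the
image of the word $\uv^n$. Fix an index $w$ in a random codebook of $N$
words. Outside an event of probability at most $N(CD^k/G)^n$, every
sequence within squared distance $nD$ of the image of word $w$ is
strictly closer to it than to the image of any other word. The constant
$C$ depends only on $m$.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:packing}.
\end{IEEEproof}

The conclusion covers every perturbation of energy at most $nD$. We will
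therefore not need the law of the interference or of the rounding errors,
nor their dependence on the codewords.

\subsection{The block-Markov scheme}

Fix $\delta\in(0,d_2)$, an integer $J\ge2$, and a large $P$. Transmission
takes $J$ blocks of $n$ channel uses, and each block has its own three
independent random codebooks. Message set sizes are rounded down to
integers.
\begin{itemize}
  \item The words $\uv^n$ and $\vv^n$ carry private messages for users~1
    and~2, each with $P^{n(d_2-\delta)}$ values.
  \item The word $\cv^n$ carries a further message for user~1, with
    $P^{n(d_1-d_2)}$ values, together with the rounded interference of
    the preceding block. The latter belongs to a set $\Qc$ defined below.
\end{itemize}
In the first block the rounded interference is taken to be zero. In the
last block the three new messages take fixed values.

\subsubsection*{\textbf{Precoding}}

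The transmitter sends $\xv_t=\sqrt P\,\cv_t+\Am_t\uv_t+\Bm_t\vv_t$, where
\begin{equation}
  \Am_t\defeq P^{\frac b2}\Psim_{\hat\gv_t}
  +P^{\frac{a+b}2}(\Id-\Psim_{\hat\gv_t}),\qquad
  \Bm_t\defeq P^{\frac b2}\Psim_{\hat\hv_t}
  +P^{\frac{a+b}2}(\Id-\Psim_{\hat\hv_t}).
\end{equation}
Both matrices have operator norm at most $P^{(a+b)/2}\le\sqrt P$, so
$\norm{\xv_t}^2\le P$ for every choice of codebooks. We need two
properties of $\Am_t$, and their mirror images for $\Bm_t$:
\begin{align}
  \norm{\Am_t\gv_t}^2&\le P^b\norm{\gv_t}^2+P^{a+b}\norm{\tilde\gv_t}^2,
  \label{eq:leak}\\
  \det(\Sm_t\Am_t^2\Sm_t^\H)&\ge P^{a+2b}\det(\Sm_t\Sm_t^\H).
  \label{eq:gain}
\end{align}
The first holds because $\Id-\Psim_{\hat\gv_t}$ annihilates $\hat\gv_t$.
For the second, write $\Sm_t=(\Sm_t\Sm_t^\H)^{1/2}\Vm$ with
$\Vm\Vm^\H=\Id$. The $2\times2$ matrix $\Vm\Psim_{\hat\gv_t}\Vm^\H$ has
eigenvalues $0$ and $\lambda\in[0,1]$. Hence $\Vm\Am_t^2\Vm^\H$ has
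eigenvalues $P^{a+b}$ and $\lambda P^b+(1-\lambda)P^{a+b}\ge P^b$.

\subsubsection*{\textbf{Rounding the interference}}

Let $\langle\cdot\rangle$ denote the average over a block, and define
$\kappa$ by $\log\kappa=\E\log\det(\Sm_t\Sm_t^\H)-1$.
By~\eqref{eq:logdet}, $\kappa\ge P^{-o(1)}$. Call a block \emph{typical}
if
\begin{equation}
  \avg{\norm{\Sm_t}^2}\le3m,\quad
  \avg{\norm{\tilde\Sm_t}^2}\le3m\sigma^2,\quad
  \avg{\abs{\varepsilon_t}^2+\abs{\omega_t}^2}\le3,\quad
  \avg{\log\det(\Sm_t\Sm_t^\H)}\ge\log\kappa.
\end{equation}
By the ergodic theorem, all $J$ blocks are typical with probability
tending to one as $n\to\infty$.

Once a block has ended, delayed CSIT lets the transmitter compute the
interference
\[
  \etav_t=(\eta_{1,t},\eta_{2,t})
  \defeq(\hv_t^\H\Bm_t\vv_t,\ \gv_t^\H\Am_t\uv_t).
\]
It rounds all real and imaginary parts to the nearest integer. The result
$\hat\etav^n$ has errors $\Delta_{k,t}\defeq\eta_{k,t}-\hat\eta_{k,t}$
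with $\abs{\Delta_{k,t}}^2\le\frac12$. In a typical block,
\eqref{eq:leak} and $a\le\alpha$ give
\[
  \avg{\norm{\etav_t}^2}\le\Lambda\defeq3mP^b(1+P^a\sigma^2)=P^{b+o(1)}.
\]
Let $\Qc$ be the set of roundings of all vectors in $\CC^{2n}$ of squared
norm at most $n\Lambda$. Then $\hat\etav^n\in\Qc$ in a typical block. If
$\hat\etav^n\notin\Qc$, the transmitter uses zero instead. The unit cubes
centered at the points of $\Qc$ do not overlap. They have diameter
$2\sqrt n$, so they lie in a ball of radius $\sqrt{n\Lambda}+2\sqrt n$.
By~\eqref{eq:volume},
\begin{equation}
  \abs{\Qc}\le\bigl(\pi e(\sqrt\Lambda+2)^2\bigr)^{2n}=P^{n(2b+o(1))}.
  \label{eq:Q}
\end{equation}

\subsubsection*{\textbf{Decoding}}

We treat receiver~1, since receiver~2 is symmetric. Consider a typical
block. Condition on the messages, states, estimates, and noises, and on
the codebooks of the earlier blocks. This fixes the indices sent in the
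block and leaves the law of its three codebooks unchanged, so
Lemma~\ref{lem:packing} applies.

The receiver first decodes $\cv^n$ in every block. Take $k=1$ and
$\Mm_t=\sqrt P\,\hv_t^\H$. Then
\[
  \avg{\abs{y_t-\Mm_t\cv_t}^2}
  \le2P^{a+b}\avg{\norm{\hv_t}^2}+2\avg{\abs{\varepsilon_t}^2}
  \le12mP^{a+b}\defeq D.
\]
We have $\det(\Sm_t\Sm_t^\H)\le\norm{\hv_t}^2\norm{\gv_t}^2$, and
$\prod_t\norm{\gv_t}^2\le(3m)^n$ by the inequality of arithmetic and
geometric means. So we may take $G=\kappa P/(3m)$. By~\eqref{eq:ab}
and~\eqref{eq:Q}, the codebook has
$N\le\abs{\Qc}P^{n(d_1-d_2)}\le P^{n(d_1-a+o(1))}$ words. The probability
of failure is at most
\begin{equation}
  N(CD/G)^n\le P^{n(d_1+b-1+o(1))}.\label{eq:err1}
\end{equation}

For each block but the last, the receiver now knows $\cv^n$, and it knows
$\hat\etav^n$ from the next block. It forms
\[
  \begin{bmatrix}y_t-\sqrt P\,\hv_t^\H\cv_t-\hat\eta_{1,t}\\
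  \hat\eta_{2,t}\end{bmatrix}
  =\Sm_t\Am_t\uv_t+
  \begin{bmatrix}\varepsilon_t+\Delta_{1,t}\\-\Delta_{2,t}\end{bmatrix}.
\]
The last term has average energy at most $2\cdot3+1+\frac12<8$. Apply the
lemma with $k=2$, $\Mm_t=\Sm_t\Am_t$, $D=8$, and $G=\kappa P^{d_2}$,
which~\eqref{eq:gain} permits. The probability of failing to recover the
index of $\uv^n$ is at most
\begin{equation}
  P^{n(d_2-\delta)}(64\,C/G)^n\le P^{n(-\delta+o(1))}.\label{eq:err2}
\end{equation}

Since $d_1+b<1$, both~\eqref{eq:err1} and~\eqref{eq:err2} tend to zero as
$n\to\infty$, for every sufficiently large $P$. By a union bound over the
blocks and receivers, the error probability averaged over codebooks tends
to zero. It therefore tends to zero for some deterministic choice of
codebooks. Lengths not divisible by $J$ are filled with idle channel
uses. Thus $\frac{J-1}{J}(d_1-\delta,\,d_2-\delta)$ is achievable.
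Letting $J\to\infty$ and $\delta\to0$ completes the proof of
Theorem~\ref{thm:main}.

\section{Discussions}
\label{sec:disc}

\subsection{DoF with common message}

The same proof gives the extension in~\cite[Corollary~1]{YKGY}.

\begin{corollary}
Suppose that both receivers also want a message $W_0$ with DoF $d_0$.
Then a nonnegative triple $(d_0,d_1,d_2)$ is achievable if and only if
\[
  d_0+d_1\le1,\quad d_0+d_2\le1,\quad
  2d_0+d_1+2d_2\le2+\alpha,\quad 2d_0+2d_1+d_2\le2+\alpha.
\]
\end{corollary}
\begin{IEEEproof}
For the converse, apply Section~\ref{sec:converse} with $(W_0,W_2)$ in
place of $W_2$, and then exchange the users. For achievability, take an
interior triple with $d_1\ge d_2$, and let $\cv^n$ carry one more message
with $P^{nd_0}$ values. The exponent $d_1+b-1$ in~\eqref{eq:err1} becomes
$d_0+d_1+b-1$, which is negative by the first and fourth inequalities.
\end{IEEEproof}

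\subsection{Size of the remainder}

Suppose that $\alpha<1$ and that the expectations in~\eqref{eq:logerr}
are bounded. Choosing $\delta=1/\log P$ in~\eqref{eq:finite} gives
\[
  R_1+2R_2\le2\log P-\log\sigma^2+\log\log P+O(1).
\]
The corresponding intermediate bound in~\cite{YKGY} is stated without the
term $\log\log P$, and that paper also gives achievable rates at finite
$P$. We do not recover these two refinements. Neither is part of
Theorem~\ref{thm:main}.

\section{Conclusions}

The DoF region with delayed and imperfect current CSIT follows from two
elementary estimates. The potential of the input shows that the two
output entropies differ by at most $\alpha\log P$ to first order, which
gives the outer bound. The volume of a ball controls both the cost of
describing the interference and the number of decodable codewords, which
gives the inner bound.

\appendices

\section{Proof of Lemma~\ref{lem:potential}}
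\label{app:potential}

Take $\xv'$ independent of all other variables, and let $\E'$ denote the
expectation over $\xv'$ alone.

We begin with~\eqref{eq:upper}. The function
$\frac\delta\pi(1+\abs{s}^2)^{-1-\delta}$ is a probability density on
$\CC$. Hence, for each $\hv$, so is
\[
  q_{\hv}(s)\defeq\frac\delta\pi\,
  \E'\bigl(1+\abs{s-\hv^\H\xv'}^2\bigr)^{-1-\delta}.
\]
Since $y-\hv^\H\xv'=\hv^\H(\xv-\xv')+\varepsilon$, the Cauchy--Schwarz
inequality gives
\[
  1+\abs{y-\hv^\H\xv'}^2\le
  \bigl(1+\norm{\hv}^2+\abs{\varepsilon}^2\bigr)
  \bigl(1+\norm{\xv-\xv'}^2\bigr).
\]
By the convexity of $u\mapsto u^{1+\delta}$, it follows that
\[
  q_{\hv}(y)\ge\frac\delta\pi\biggl(
  \frac{U(\xv)}{1+\norm{\hv}^2+\abs{\varepsilon}^2}\biggr)^{1+\delta}.
\]
Relative entropy is nonnegative, so
\[
  h(y\cond\Sm)\le-\E\log q_{\hv}(y)\le
  (1+\delta)\Bigl(\Phi+\E\log\bigl(1+\norm{\hv}^2
  +\abs{\varepsilon}^2\bigr)\Bigr)+\log\frac\pi\delta.
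\]
Jensen's inequality in $\varepsilon$ now gives~\eqref{eq:upper}.

For~\eqref{eq:lower}, let $\phi(s)\defeq\frac1\pi e^{-\abs{s}^2}$. The
density of $z$ given $\Sm$ is $p_{\gv}(s)=\E'\phi(s-\gv^\H\xv')$, so
\[
  h(z\cond\Sm)=-\E\log p_{\gv}(z),\qquad
  p_{\gv}(z)=\E'\phi\bigl(\gv^\H(\xv-\xv')+\omega\bigr).
\]
Given $r\defeq\norm{\tilde\gv}$, the isotropic vector $\tilde\gv$ is
uniform on the sphere of radius $r$. One coordinate of a uniform unit
vector in $\CC^m$ has density $\frac{m-1}{\pi}(1-\abs{s}^2)^{m-2}$ on the
unit disc, and this is at most $m$ because $m\ge2$. Therefore, for fixed
$\vv\ne\bm0$, the variable $\gv^\H\vv+\omega$ has conditional density at
most $m/(r^2\norm{\vv}^2)$ given $r$. Since $\phi\le1$ and $\int\phi=1$,
\[
  \E\bigl(\phi(\gv^\H\vv+\omega)\cond r\bigr)
  \le\min\Bigl\{1,\frac{m}{r^2\norm{\vv}^2}\Bigr\}
  \le\frac{1+m/r^2}{1+\norm{\vv}^2}.
\]
The final bound also holds for $\vv=\bm0$. The pair $(\xv,\xv')$ is
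independent of $(\gv,\omega)$, so we may put $\vv=\xv-\xv'$ and average
over $\xv'$:
\[
  \E\bigl(p_{\gv}(z)\cond\xv,r\bigr)\le(1+m/r^2)\,U(\xv).
\]
By Jensen's inequality,
\[
  h(z\cond\Sm)\ge-\E\log\E\bigl(p_{\gv}(z)\cond\xv,r\bigr)
  \ge\Phi-\E\log(1+m/r^2),
\]
which is~\eqref{eq:lower}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:packing}}
\label{app:packing}

Let $\uv$ be uniform on $\Bc$, and write
$\Mm_t=(\Mm_t\Mm_t^\H)^{1/2}\Vm$ with $\Vm\Vm^\H=\Id$. By unitary
invariance, $\Vm\uv$ has the law of the first $k$ coordinates of $\uv$.
Its density is bounded by a constant $\rho$ that depends only on $m$.
Hence $\Mm_t\uv$ has density at most $\rho/\det(\Mm_t\Mm_t^\H)$, and the
image of a random word has density at most $(\rho/G)^n$ on $\CC^{kn}$.

Condition on word $w$. By~\eqref{eq:volume} and a union bound, the
probability that another image lies within squared distance $4nD$ of its
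image is at most $N(4\pi eD)^{kn}(\rho/G)^n$. Outside this event, the
triangle inequality gives the conclusion. We may take
$C=(4\pi e)^2\rho$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Caire}
G.~Caire, N.~Jindal, M.~Kobayashi, and N.~Ravindran, ``Multiuser MIMO
achievable rates with downlink training and channel state feedback,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010.

\bibitem{MAT}
M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state
information is still very useful,'' \emph{IEEE Trans. Inf. Theory},
vol.~58, no.~7, 2012.

\bibitem{Kobayashi}
M.~Kobayashi, S.~Yang, D.~Gesbert, and X.~Yi, ``On the degrees of freedom
of time correlated MISO broadcast channel with delayed CSIT,'' in
\emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.

\bibitem{YKGY}
S.~Yang, M.~Kobayashi, D.~Gesbert, and X.~Yi, ``Degrees of freedom of
time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE
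Trans. Inf. Theory}, vol.~59, no.~1, 2013, arXiv:1203.2550.

\bibitem{LiuViswanath}
T.~Liu and P.~Viswanath, ``An extremal inequality motivated by
multiterminal information-theoretic problems,'' \emph{IEEE Trans. Inf.
Theory}, vol.~53, no.~5, 2007.

\bibitem{Weingarten}
H.~Weingarten, T.~Liu, S.~Shamai, Y.~Steinberg, and P.~Viswanath, ``The
capacity region of the degraded multiple-input multiple-output compound
broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11,
2009.

\bibitem{Yi}
X.~Yi, S.~Yang, D.~Gesbert, and M.~Kobayashi, ``The degrees of freedom
region of temporally correlated MIMO networks with delayed CSIT,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014, arXiv:1211.3322.

\bibitem{ChenElia}
J.~Chen and P.~Elia, ``Toward the performance vs.\ feedback tradeoff for
the two-user MISO broadcast channel,'' \emph{IEEE Trans. Inf. Theory},
vol.~59, no.~12, 2013, arXiv:1306.1751.

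\bibitem{Cover}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory},
2nd~ed. Wiley, 2006.

\bibitem{GouJafar}
T.~Gou and S.~A. Jafar, ``Optimal use of current and outdated channel
state information: Degrees of freedom of the MISO BC with mixed CSIT,''
\emph{IEEE Commun. Lett.}, vol.~16, no.~7, 2012, arXiv:1203.1301.

\bibitem{DavoodiJafar}
A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel
uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the
collapse of degrees of freedom under finite precision CSIT,'' 2014,
arXiv:1403.1541.

\bibitem{Kaufman}
R.~Kaufman, ``On Hausdorff dimension of projections,''
\emph{Mathematika}, vol.~15, pp.~153--155, 1968.

\bibitem{HuntKaloshin}
B.~R. Hunt and V.~Yu. Kaloshin, ``How projections affect the dimension
spectrum of fractal measures,'' \emph{Nonlinearity}, vol.~10,
pp.~1031--1046, 1997.

\bibitem{Falconer}
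K.~J. Falconer, ``A capacity approach to box and packing dimensions of
projections of sets and exceptional directions,'' \emph{J. Fractal
Geom.}, vol.~8, pp.~1--26, 2021.

\end{thebibliography}

\end{document}
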